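# Communicating the top of an uncertain ranking with a constant number of bits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alice and Bob each rank the same $N$ items, and every item's two ranks differ by at most $\ell$. Haramaty and Sudan (2012) asked whether Alice can deterministically tell Bob her top item with a number of bits independent of $N$, even for $\ell=2$. We show that she can: $\log \ell+O(\sqrt{\log 2\ell})$ bits suffice, which is optimal up to the lower-order term. Hence their uncertainty graphs have chromatic number $\ell^{1+o(1)}$, uniformly in $N>\ell$.

We also locate, within a polylogarithmic factor, how much uncertainty a constant-length protocol can tolerate. Uncertainty $i/\log^{1+\gamma} i$ at rank $i$ can be tolerated, and superlinear uncertainty cannot.

## 1. Introduction

Logarithms are to base 2, and $t_+=\max\{t,0\}$.

A *ranking* is a bijection $r:[N]\to[N]$, where $r(z)$ is the rank of item $z$. Given a function $\varphi$ with $\varphi(i)\ge i$, two rankings $r,r'$ are *$\varphi$-close* if
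$$r'(z)\le\varphi(r(z))\quad\text{and}\quad r(z)\le\varphi(r'(z))\qquad\text{for all } z.$$
Alice holds $r$, and Bob holds a $\varphi$-close ranking $r'$. Alice sends one message, and Bob must output her top item $r^{-1}(1)$. Let $D_\varphi(N)$ be the least message length of a deterministic protocol. We write $D(N,\ell)$ when $\varphi(i)=i+\ell$.

The *uncertainty graph* $\mathcal U_{N,\ell}$ has the rankings as vertices. Two rankings are adjacent if they have different top items and $\|r-r'\|_\infty\le\ell$. Adjacent rankings $r,r'$ must produce different messages, since a Bob holding $r'$ has to decode both. Conversely, all rankings that Bob considers possible are within $2\ell$ of one another. Thus
$$\log\chi(\mathcal U_{N,\ell})\le D(N,\ell)\le\lceil\log\chi(\mathcal U_{N,2\ell})\rceil. \tag{1}$$

### Previous results

This problem is the prototype of *compression with uncertain priors*. There, Alice and Bob have distributions $P,Q$ on $[N]$ that agree pointwise within a factor $2^\Delta$, and Alice sends a sample of $P$. Juba, Kalai, Khanna and Sudan [JKKS] achieved expected length $H(P)+2\Delta+O(1)$ using shared randomness.

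Haramaty and Sudan [HS] studied deterministic schemes. Their paper opens with the ranking problem for $\ell=2$ and asks whether a number of bits independent of $N$ suffices. Using the methods of Cole–Vishkin [CV] and Linial [L], they proved
$$\chi(\mathcal U_{N,\ell})\le\min\{O(\ell^2\log N),\ 2^{O_\ell(\log^*N)}\}.$$
They also showed that a protocol reading only a bounded number of top entries must have length growing with $N$.

Golowich [G] sharpened the upper and lower bounds for related graphs of truncated chains. To my knowledge, $O_\ell(\log^*N)$ remained the best upper bound on $D(N,\ell)$ for fixed $\ell\ge2$.

### New results

**Theorem 1.** For all $N,\ell\ge1$,
$$D(N,\ell)\le\log\ell+O\big(\sqrt{\log2\ell}\big),$$
with an absolute implied constant. Consequently, for all $N>\ell$,
$$\ell+1\le\chi(\mathcal U_{N,\ell})\le\ell\cdot2^{O(\sqrt{\log 2\ell})}.$$

**Theorem 2.**

(a) If $\varphi(i)\le i+Ki/(\log2i)^{1+\gamma}$ for some $K,\gamma>0$ and all $i$, then $D_\varphi(N)=O_{K,\gamma}(1)$.

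(b) If $\varphi(i)\ge i+2$ for all $i$ and $\varphi(i)/i\to\infty$, then $D_\varphi(N)\to\infty$. If moreover $\varphi(i)\ge i^{1+\gamma}$ for all $i$, then $D_\varphi(N)=\Omega_\gamma(\log\log^*N)$.

In (b), Bob has at most $\varphi(1)$ candidates for Alice's top item, so shared randomness gives a constant-length protocol with small error. Unlike the lower bounds in [HS, G], part (b) applies to protocols that read their entire input.

The protocol has two further consequences.

**Corollary 3.** Fix $K,\Delta\ge1$ and $0<\theta<1$. Suppose Alice's prior satisfies $\sum_zP(z)^{1/R}\le2^{KR^\theta}$ for all $R\ge1$, and Bob's prior is pointwise within a factor $2^\Delta$ of it. Then there is a deterministic zero-error compression scheme with expected length $O_{K,\Delta,\theta}(1)$.

**Corollary 4.** Fix $K\ge1$ and $0<\alpha<1/2$. Suppose a finite graph has a proper colouring, with any number of colours, in which every ball of radius $t$ contains at most $2^{Kt^\alpha}$ colours, for all $t\ge1$. Then its chromatic number is $O_{K,\alpha}(1)$.

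### Method

Zeume's arity lower bound for dynamic programs [Z] plays the two sides of hypergraph Ramsey theory against each other. Any summary of bounded arity is constant on a large ordered set [ER]. The stepping-up construction [EHR] escapes such sets, gaining a logarithm with each extra coordinate. Both sides have analogues here, with the depth to which a ranking is read playing the role of arity.

For Theorem 2(b), we show that superlinear uncertainty reduces every protocol to a summary of bounded arity. A homogeneous set then yields two indistinguishable inputs with different answers, as in [Z].

For the upper bounds we make the stepping-up construction stable under perturbation. That construction, like Cole–Vishkin colouring, uses the scale $\delta(x,y)$ of the highest binary digit in which two names differ. There are only logarithmically many scales. Along an increasing sequence, either the scale changes or the digit at that scale flips.

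Lemma 7 is a Lipschitz version of this dichotomy. It converts stable "digits" for one weighting of the items into stable digits for a more concentrated weighting. For a weighting that reaches down to rank about $\ell R$, the new error is only $O(\log(2\ell R)/R)$. These errors can be summed over all depths, and $N$ disappears from the bound.

## 2. Envelopes and waves

A *length* is a measure $\lambda$ on $\mathbb R$ whose density is positive and piecewise constant, with finitely many pieces. Write $\lambda(x,y)$ for the measure of the interval between $x$ and $y$, and $\lambda(x,I)=\min_{y\in I}\lambda(x,y)$. This metric is isometric to the usual line by an increasing change of coordinate. Slopes and Lipschitz constants "for $\lambda$" refer to that coordinate.

For $0\le\varepsilon\le1$, lengths $\lambda,\lambda'$ are *$\varepsilon$-close* if $2^{-\varepsilon}\lambda\le\lambda'\le2^\varepsilon\lambda$. Each is then at most $1+\varepsilon$ times the other. We write $\|\cdot\|$ for the supremum norm and $\operatorname{osc}g=\sup g-\inf g$.

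For a bounded continuous $G:\mathbb R\to\mathbb R$, define its *left envelope* and its *envelope* for $\lambda$ by the usual inf-convolutions
$$e(x)=\min_{y\le x}\big(G(y)+\lambda(y,x)\big),\qquad E(x)=\min_{y\in\mathbb R}\big(G(y)+\lambda(y,x)\big).$$
Both are continuous and at most $G$. The function $E$ is 1-Lipschitz, and $e(x)\le e(y)+\lambda(y,x)$ for $y\le x$.

**Lemma 5.**

(a) If $e<G$ on $[x_0,x_1]$, then $e$ has slope exactly 1 there.

(b) If $E<G$ on $[x_0,x_1]$, then on that interval
$$E(x)=\min\{E(x_0)+\lambda(x_0,x),\ E(x_1)+\lambda(x,x_1)\}.$$

(c) Suppose $\lambda,\lambda'$ are $\varepsilon$-close, $\|G-G'\|\le s$, and both $G$ and $G'$ have oscillation at most $J$. Then $\|e-e'\|$ and $\|E-E'\|$ are at most $s+\varepsilon J$.

*Proof.* Let $y$ be a minimiser for $e(x)$. Then
$$G(y)+\lambda(y,x)=e(x)\le e(y)+\lambda(y,x),$$
so $e(y)=G(y)$. For $x\in[x_0,x_1]$ in (a), this forces $y<x_0$. Hence $e(x)\ge e(x_0)+\lambda(x_0,x)$, and the reverse inequality always holds. Part (b) is the same, except that the minimiser may lie on either side of the interval.

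For (c), a minimiser $y$ for $e(x)$ satisfies $\lambda(y,x)\le G(x)-G(y)\le J$. Therefore
$$e'(x)\le G'(y)+\lambda'(y,x)\le e(x)+s+\varepsilon J.$$
The argument is symmetric, and applies equally to $E$. ∎

A *$\lambda$-wave* is a function $f:\mathbb R\to[0,1]$ that is 1-Lipschitz for $\lambda$ and takes both values 0 and 1 on every closed interval of $\lambda$-length 40.

The next lemma merges four functions, at least one of which is active near each point, into a single wave. It prevents the amount of data from growing when we iterate.

For $L\ge1$, call $(\lambda;g_1,\dots,g_4)$ *$L$-admissible* if the $g_i$ are bounded and continuous, and:

1. $|g_i(x)-g_i(y)|\le1$ for all $i$ whenever $\lambda(x,y)\le1$;
2. every closed interval of $\lambda$-length $L$ contains points $x<y$ with $g_i(y)-g_i(x)\ge6$ for some $i$.

**Lemma 6 (merging).** There are a constant $C_L$ and a rule assigning a $(40\lambda)$-wave $f$ to every $L$-admissible tuple, with the following property. Suppose two such tuples have $\varepsilon$-close lengths, $\|g_i-g_i'\|\le s$ for all $i$, and all oscillations at most $J$, where $J\ge1$. Then
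$$\|f-f'\|\le C_L(s+\varepsilon J).$$

*Proof.* Distances and slopes are for $\lambda$. Let $e_i$ be the left envelope of $Lg_i$, and put $h_i=g_i-e_i/L\ge0$. We claim that
$$\lambda(x,z)\le1\quad\Longrightarrow\quad h_i(z)\ge h_i(x)-2. \tag{2}$$
Let $y$ be a minimiser for $e_i(x)$. If $y\le z$, then $e_i(z)\le e_i(x)+1$, and (2) follows from condition 1. Otherwise $z<y\le x$, so $e_i(x)\ge Lg_i(y)\ge L(g_i(x)-1)$. Then $h_i(x)\le1$, and (2) is trivial.

By (2) and Lemma 5(a),
$$h_i(x)>2\quad\Longrightarrow\quad e_i\text{ has slope 1 on the closed unit ball about }x. \tag{3}$$
Define continuous functions with values in $[0,1]$ by
$$p_i=\min\big\{(h_i-2)_+,\ (1-80\operatorname{dist}(e_i,\mathbb Z))_+\big\},\qquad p=\max_ip_i.$$

*Claim A. Every point is within distance $L+1$ of a point where $p=1$.*

Apply condition 2 to an interval starting at the given point, obtaining $x<y$ and $i$. Since $e_i(y)\le Lg_i(x)+L$, we have $h_i(y)\ge5$. On the unit ball about $y$ we therefore have $h_i\ge3$, and $e_i$ has slope 1. So $e_i$ takes an integer value in this ball, and $p_i=1$ at that point.

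*Claim B. Every closed interval $I$ of length 1 contains a closed interval of length $1/10$ on which $p=0$.*

If $p_i$ is positive somewhere in $I$, then $e_i$ has slope 1 throughout $I$, by (3). Hence $\{p_i>0\}\cap I$ is covered by at most two intervals of total length $1/40$. Removing these intervals for all four indices leaves at most nine intervals, of total length at least $9/10$. One of them has length at least $1/10$, and $p$ vanishes on its closure.

Now let $E$ be the envelope of $(L+2)(1-p)$, and set
$$f=\operatorname{dist}(40E,\,2\mathbb Z).$$
This function takes values in $[0,1]$ and is 1-Lipschitz for $40\lambda$.

By Claim A, $E\le L+1$ everywhere. So Lemma 5(b) applies on each interval given by Claim B, and $E$ has constant slope $+1$ or $-1$ on a subinterval of length $1/20$. There $40E$ traverses an interval of length 2, so $f$ takes both values 0 and 1. Thus $f$ is a $(40\lambda)$-wave.

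For stability, put $t=s+\varepsilon J$. Lemma 5(c) and the definitions give, in turn,
$$\|e_i-e_i'\|\le Lt,\qquad\|h_i-h_i'\|\le2t,\qquad\|p-p'\|\le80Lt,$$
$$\|f-f'\|\le40\|E-E'\|\le40(L+2)(80Lt+\varepsilon).$$
Since $\varepsilon\le t$, the lemma follows. ∎

## 3. A stable stepping-up lemma

A *ruler* for a length $\mu$ is a sequence $(f_j)_{j\ge0}$ in which $f_j$ is a $(2^{-j}\mu)$-wave. One may think of $f_j$ as a smoothed $j$-th binary digit. Two rulers are *within $s$* if $\|f_j-f_j'\|\le s$ for all $j$.

A pair of lengths $(\mu,\nu)$ is *$M$-bounded* if
$$\nu(I)\le\mu(I)\le\nu(I)+M\qquad\text{for every bounded interval } I.$$

**Lemma 7.** There are an absolute constant $C\ge1$ and a rule that turns an $M$-bounded pair $(\mu,\nu)$ and a ruler for $\mu$ into a ruler for $\nu$, with the following property.

Suppose $(\mu,\nu)$ and $(\mu',\nu')$ are $M$-bounded, $\mu,\mu'$ are $\varepsilon$-close, and $\nu,\nu'$ are $\varepsilon$-close. If the input rulers are within $s$, then the output rulers are within
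$$C(s+\varepsilon J),\qquad\text{where } J=2+\log(1+M).$$

*Proof.* Let $(f_j)$ be the input ruler. Fix $k\ge0$ and put
$$T=960\cdot2^k,\qquad\rho=\nu/T,\qquad\lambda=24\rho.$$
Then $40\lambda=2^{-k}\nu$. We construct an admissible tuple for $\lambda$, so that Lemma 6 supplies the $k$-th wave of the output ruler.

**Step 1: the local scale.** Our substitute for the stepping-up map is
$$u(x)=\max_I\big(\log\mu(I)-2\rho(I)-\rho(x,I)\big), \tag{4}$$
where $I$ ranges over nondegenerate compact intervals.

If $t=\rho(I)$, then $\mu(I)\le Tt+M\le T(1+M)(1+t)$. Since $\log(1+t)\le3t/2$, the expression in (4) is at most
$$\log T+\log(1+M)-t/2-\rho(x,I).$$
It also tends to $-\infty$ as $I$ shrinks to a point. So the maximum is attained.

Choosing $I\ni x$ with $\rho(I)=1/2$ gives $u(x)\ge\log T-2$. Hence $u>0$ and $\operatorname{osc}u\le J$. Directly from (4), $u$ is 1-Lipschitz for $\rho$, and
$$\rho(x,y)\le1\quad\Longrightarrow\quad\mu(x,y)\le2^{u(x)+2}. \tag{5}$$

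An interval $I$ that is optimal for $x$ has three properties.

- **(O1)** $\mu(I)\ge2^{u(x)}$. This is immediate from (4).
- **(O2)** $\rho(I)\le2$. Indeed, bisect $I$ with respect to $\rho$ and keep the half of larger $\mu$-measure. The expression in (4) changes by at least $-1+\rho(I)-\rho(I)/2$, which cannot be positive.
- **(O3)** $u(y)\ge u(x)+\rho(x,y)$ for every $y$ between $x$ and the point of $I$ nearest to $x$. This follows by using $I$ in the definition of $u(y)$. In particular, $\rho(x,I)\le J$.

Using the same $I$ for the primed data gives $u'(x)\ge u(x)-\varepsilon-\varepsilon(4+J)$. By symmetry, and since $J\ge2$,
$$\|u-u'\|\le4\varepsilon J. \tag{6}$$

**Step 2: the digit at the local scale.** Let $\tau(t)=\min\{1,4(1-|t|)_+\}$. This function is 4-Lipschitz, equals 1 for $|t|\le3/4$, and vanishes for $|t|\ge1$. For $a\in\{0,1\}$, define
$$F_a(x)=\max_{j\ge0,\ j\equiv a\ (\mathrm{mod}\ 2)}\ \min\{\tau(u(x)+6-j),\ f_j(x)\}.$$
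Only finitely many $j$ contribute, so $F_a$ is continuous. We show that
$$(\lambda;\ 12u,\ -12u,\ 6F_0,\ 6F_1)$$
is $L$-admissible for the absolute constant $L=24\cdot61440$.

*Condition 1.* Let $\lambda(x,y)\le1$. Then $|u(x)-u(y)|\le1/24$, which handles $\pm12u$.

Suppose $F_a(x)>F_a(y)$. The index $j$ attaining $F_a(x)$ has a positive $\tau$-term, so $j>u(x)+5$. By (5),
$$|f_j(x)-f_j(y)|\le2^{-j}\mu(x,y)<1/8.$$
The $\tau$-term changes by at most $4/24$ between $x$ and $y$. Hence $F_a(x)-F_a(y)\le1/6$, as required.

*Condition 2.* Let $W$ be a closed interval with $\rho(W)=61440$. If two values of $u$ on $W$ differ by at least $1/2$, then one of $\pm12u$ rises by at least 6 on $W$.

Suppose not. Then some integer $j\ge0$ satisfies $|u+6-j|\le3/4$ throughout $W$. For $a\equiv j\pmod 2$, it follows that $F_a=f_j$ on $W$.

Cut $W$ into 10240 pieces of $\rho$-length 6. Let $x$ be the $\rho$-midpoint of a piece, and let $I$ be optimal for $x$. By (O3), $\rho(x,I)<1/2$, since otherwise $u$ would vary by $1/2$ inside $W$. By (O2), $I$ therefore lies inside the piece. By (O1), the piece has $\mu$-measure at least $2^{u(x)}\ge2^{j-7}$. Summing over the pieces gives
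$$\mu(W)\ge80\cdot2^j.$$
Thus $W$ contains two consecutive intervals of $(2^{-j}\mu)$-length 40. The wave $f_j$ takes the value 0 in the first and 1 in the second. So $6F_a$ rises by 6 on $W$.

**Step 3: stability.** By (6), $\|F_a-F_a'\|\le\max\{s,16\varepsilon J\}$. Hence each of the four functions differs from its primed version by at most $6s+96\varepsilon J$. All have oscillation at most $12J$. Lemma 6 gives the stated bound, with a constant independent of $k$. ∎

### Iterating the lemma

A *profile* is a function $d:[N]\to[0,\infty)$. Two profiles are *close* if $\|d-d'\|\le1$. For a family $\mathcal D$ of profiles, put
$$M(R)=\sup_{d\in\mathcal D}\sum_{z\in[N]}2^{-d(z)/R}.$$
For $0<\theta<1$, call $\mathcal D$ *$(\Gamma,\theta)$-thin* if
$$2+\log(1+M(R))\le\Gamma R^\theta\qquad\text{for all }R\ge1.$$
In particular, $\Gamma\ge2$.

Let $\nu_{d,R}$ be the length with density $2^{-d(z)/R}$ on $(z-1,z]$ for each $z\in[N]$, and density 1 outside $(0,N]$. Close profiles give $(1/R)$-close lengths.

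**Proposition 8.** For each $\theta\in(0,1)$ there is a constant $A=A(\theta)$ with the following property. If $\mathcal D$ is $(\Gamma,\theta)$-thin and $R\ge1$, then one can assign to each $d\in\mathcal D$ a ruler for $\nu_{d,R}$ so that close profiles receive rulers within $A\Gamma R^{\theta-1}$.

*Proof.* Put $\kappa=(2C)^{1/(1-\theta)}$ and $A=2C\kappa^\theta$.

First suppose $R^\theta\ge2+\log(1+N)$. Lebesgue measure has the ruler $f_j(x)=\operatorname{dist}(2^{-j}x,2\mathbb Z)$, which does not depend on $d$. It forms an $N$-bounded pair with $\nu_{d,R}$. Lemma 7, with $s=0$ and $\varepsilon=1/R$, gives rulers within $CR^{\theta-1}$. This proves the proposition for all sufficiently large $R$.

Now suppose the proposition holds for $\kappa R$. The pair $(\nu_{d,\kappa R},\nu_{d,R})$ is $M(\kappa R)$-bounded. Lemma 7, again with $\varepsilon=1/R$, gives rulers within
$$C\Big(A\Gamma(\kappa R)^{\theta-1}+\frac{\Gamma(\kappa R)^\theta}{R}\Big)=\Big(\frac A2+\frac A2\Big)\Gamma R^{\theta-1}.$$
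So it holds for $R$. Every $R\ge1$ is reached in finitely many such steps. ∎

The number of steps depends on $N$, but the resulting bound does not.

## 4. The protocol

**Proposition 9.** Let $\mathcal D$ be $(\Gamma,\theta)$-thin. Alice holds $d\in\mathcal D$ and an item $x$ with $d(x)=0$. Bob holds a close profile $d'\in\mathcal D$. For an integer $b\ge1$, put
$$R=\big(3200(A+1)\,2^b\,\Gamma\big)^{1/(1-\theta)}.$$
Then Alice can deterministically communicate $x$ with
$$(b+11)\left\lceil\frac{\log(4M(R))}{b}\right\rceil$$
bits. In particular, taking $b=1$, she needs only $O_\theta(\Gamma^{1/(1-\theta)})$ bits.

*Proof.* Write $\nu=\nu_{d,R}$ and $\nu'=\nu_{d',R}$. Let $(f_j)$ and $(f_j')$ be the rulers from Proposition 8. Each player determines their own ruler from their own profile. Put
$$s=A\Gamma R^{\theta-1},\qquad\varepsilon=1/R,\qquad\eta=2^{-b}/16,\qquad n=\lceil\log(4M(R))/b\rceil.$$
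The choice of $R$ gives $200(s+\varepsilon)\le\eta$. We regard items as points of $\mathbb R$.

**Encoding.** For each $i=1,\dots,n$, Alice does the following.

1. She chooses $g_i\in\{f_{bi},\,1-f_{bi}\}$ with $g_i(x)\ge1/2$, and sends one bit indicating her choice.
2. She forms the left envelope $e_i$ of $200g_i$ for the length $2^{-bi}\nu$.
3. She sends $v_i=\eta\lfloor e_i(x)/\eta\rfloor$.

Since $g_i$ is a wave, it has a zero within distance 40 to the left of every point. Hence $0\le e_i\le40$. There are thus at most $640\cdot2^b+1\le2^{b+10}$ possible values of $v_i$, and the message has length $n(b+11)$.

**Decoding.** Bob uses Alice's choice bits to form $g_i'$ and $e_i'$ from his own ruler and length. He outputs an item $y$ such that
$$d'(y)\le1\qquad\text{and}\qquad|e_i'(y)-v_i|\le2\eta\quad\text{for all }i. \tag{7}$$

**Correctness.** Lemma 5(c) gives $\|e_i-e_i'\|\le200(s+\varepsilon)\le\eta$. Also $d'(x)\le1$. So $x$ satisfies (7).

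Let $y$ be any item satisfying (7). We show by downward induction that
$$\nu'(x,y)\le2^{bi}/4\qquad\text{for } i=n,n-1,\dots,0.$$
For $i=n$, this holds because $\nu'(x,y)\le M(R)$.

Suppose it holds for some $i\ge1$. The function $g_i'$ is 1-Lipschitz for $2^{-bi}\nu'$. So throughout the interval between $x$ and $y$,
$$g_i'\ge\tfrac12-s-\tfrac14>\tfrac15.$$
On this interval, therefore, $200g_i'>40\ge e_i'$. By Lemma 5(a),
$$2^{-bi}\nu'(x,y)=|e_i'(x)-e_i'(y)|\le4\eta=2^{-b}/4.$$
This is the assertion for $i-1$.

We conclude that $\nu'(x,y)\le1/4$. If $x\ne y$, the interval between them contains $(z-1,z]$ for $z=\max\{x,y\}$. That interval has $\nu'$-measure $2^{-d'(z)/R}\ge1/2$, a contradiction. So $y=x$. ∎

### Proof of Theorem 1

Give the ranking $r$ the profile $d(z)=(r(z)-1)/\ell$. Rankings within distance $\ell$ have close profiles, and the top item has profile value 0. Moreover,
$$M(R)\le\sum_{i\ge0}2^{-i/(\ell R)}\le1+\frac{\ell R}{\ln2}\le3\ell R.$$
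Since $\log R\le2\sqrt R$, the family is $(6+\log\ell,\,1/2)$-thin.

Apply Proposition 9 with $b=\lceil\sqrt{\log2\ell}\,\rceil$. Then $\log R=O(b)$, so $\log(4M(R))\le\log\ell+O(b)$. The message length is at most
$$(b+11)\Big(\frac{\log\ell}{b}+O(1)\Big)=\log\ell+O(b).$$
The upper bound on $\chi(\mathcal U_{N,\ell})$ follows from (1). For the lower bound, the cyclic shifts of the first $\ell+1$ entries of a ranking form a clique. ∎

### Proof of Theorem 2(a)

We may assume $K\ge1$. Put $\psi(i)=(\log2i)^{2+\gamma}$.

Suppose $i\le i'\le\varphi(i)$, and write $t=\log2i\ge1$ and $t'=\log2i'$. Then $t'-t\le2K/t^{1+\gamma}$, and hence $t'\le(1+2K)t$. The mean value theorem gives
$$\psi(i')-\psi(i)\le K_1:=2K(2+\gamma)(1+2K)^{1+\gamma}.$$
So $\varphi$-close rankings have close profiles $d(z)=(\psi(r(z))-1)/K_1$, and the top item has profile value 0.

Put $\theta=1/(1+\gamma)$. For every $t\ge0$,
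$$\frac{t^{2+\gamma}}{K_1R}\ge2t-2(2K_1R)^\theta,$$
as one sees by distinguishing whether $t\ge(2K_1R)^\theta$. Consequently
$$M(R)\le2\cdot2^{2(2K_1R)^\theta}\sum_{i\ge1}(2i)^{-2}.$$
The family is therefore $(O_{K,\gamma}(1),\theta)$-thin, and Proposition 9 applies. ∎

### Proof of Corollary 3

The priors $P,Q$ have the same support, which we may relabel as $[N]$. To communicate $x$, Alice first sends $k=\lceil\log(1/P(x))\rceil$ in unary. Define
$$d_P(z)=\frac{(\log(1/P(z))-k)_+}{\Delta},$$
and define $d_Q$ likewise. These profiles are close, and $d_P(x)=0$. Also
$$\sum_z2^{-d_P(z)/R}\le2^k\sum_zP(z)^{1/(\Delta R)}\le2^{k+K(\Delta R)^\theta},$$
and the corresponding sum for $d_Q$ is at most twice this bound.

For each $k$, the profiles that can arise thus form an $(O(k+1),\theta)$-thin family. Proposition 9 gives total length $O((k+1)^{1/(1-\theta)})$, which is $O(P(x)^{-1/2})$. The expected length is $O(\sum_xP(x)^{1/2})=O(1)$. All constants depend only on $K,\Delta,\theta$. ∎

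### Proof of Corollary 4

We may assume that the graph is connected and that its set of used colours is $[N]$. Let $d_v(z)$ be the distance from vertex $v$ to colour class $z$. Adjacent vertices have close profiles. With $\theta=\alpha/(1-\alpha)<1$,
$$M(R)\le\sum_{t\ge0}2^{Kt^\alpha-t/R}\le2^{O_{K,\alpha}(R^\theta)}.$$
Recolour $v$ by the message of Proposition 9 for the profile $d_v$ and the original colour of $v$. There are $O_{K,\alpha}(1)$ messages. Adjacent vertices $v,w$ receive different messages, because a Bob holding $d_w$ correctly decodes both. ∎

## 5. The lower bound

We prove Theorem 2(b). Let $\mathrm{Ram}(k,c)$ be the least $N$ such that every $c$-colouring of the $k$-subsets of $[N]$ has a homogeneous set of size $k+1$. The Erdős–Rado bound [ER] gives
$$\log^*\mathrm{Ram}(k,c)=O(k+\log^*c).$$

Suppose a protocol uses at most $c$ messages, and put $q=c+1$. Choose an odd $k=2m+1\ge3$ such that
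$$\varphi(i)\ge q^2i\qquad\text{for all }i\ge k-1.$$
We show that $N<\mathrm{Ram}(k,c)$. Suppose otherwise.

**Step 1: reduce the protocol to arity $k$.** This step plays a role similar to that of the Substructure Lemma used in [Z]. Its way of combining strategies is in the spirit of Marks's determinacy method [M].

Put $n_j=\min\{N,kq^j\}$, and let $t$ be the first index with $n_t=N$. A *$j$-prefix* is a sequence of $n_j$ distinct items. A $t$-prefix lists a full ranking from the top, and we let $\chi_t$ be Alice's message for it.

For $j=t-1,\dots,0$, define $\chi_j(\sigma)$ for each $j$-prefix $\sigma$ to be a message $a$ with this property:

> (∗) For every set $W$ of at most $n_j$ items, $\sigma$ extends to a $(j+1)$-prefix that contains $W$ and has $\chi_{j+1}$-value $a$.

Such a message exists. Otherwise, choose a counterexample $W_a$ for each message $a$. The prefix $\sigma$ and all the sets $W_a$ together contain at most $\min\{N,(c+1)n_j\}=n_{j+1}$ items. So some extension of $\sigma$ contains every $W_a$. Its value $a$ contradicts the choice of $W_a$.

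**Step 2: apply Ramsey's theorem.** Colour each $k$-set $x_{-m}<\dots<x_m$ by
$$\chi_0(x_0,x_1,x_{-1},x_2,x_{-2},\dots,x_m,x_{-m}).$$
Take a homogeneous set $x_{-m}<\dots<x_{m+1}$. Its first $k$ elements and its last $k$ elements give two 0-prefixes $\sigma,\sigma'$ with the same value $a$.

Their top items are $x_0$ and $x_1$. Every item common to both has positions differing by at most 2. The only other items are $x_{-m}$, in position $k$ of $\sigma$, and $x_{m+1}$, in position $k-1$ of $\sigma'$.

**Step 3: extend both prefixes.** Apply (∗) repeatedly to both prefixes. At each stage, take $W$ to be the set of items in the other prefix at that stage. We obtain rankings $r,r'$ with the same message $a$ such that, for every $j\ge0$, the first $n_j$ items of either lie among the first $n_{j+1}$ items of the other.

These rankings are $\varphi$-close. To see this, let $r(z)=i$.

- If $i>k$, choose $j\ge1$ with $n_{j-1}<i\le n_j$. Then $r'(z)\le n_{j+1}\le q^2n_{j-1}<q^2i\le\varphi(i)$.
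- If $i\le k$ and $z$ occurs in $\sigma'$, then $r'(z)\le i+2\le\varphi(i)$.
- Otherwise $k-1\le i\le k$, and $r'(z)\le n_1\le qk\le q^2(k-1)\le\varphi(i)$.

The same reasoning applies with $r$ and $r'$ exchanged.

A Bob holding $r'$ thus receives the same message whether Alice holds $r$ or $r'$, although their top items differ. This contradiction proves $N<\mathrm{Ram}(k,c)$.

Since $k$ depends only on $c$ and $\varphi$, it follows that $D_\varphi(N)\to\infty$. If $\varphi(i)\ge i^{1+\gamma}$, we can take $k=O_\gamma(c^{2/\gamma})$. Then $\log^*N=O_\gamma(c^{2/\gamma})$, and so
$$D_\varphi(N)\ge\frac\gamma2\log\log^*N-O_\gamma(1).\qquad∎$$

## 6. What remains open

Theorem 1 settles the ranking question of [HS] and the boundedness of $\chi(\mathcal U_{N,\ell})$. It does not settle their broader question of whether deterministic compression with length $O(H(P)+\Delta)$ is possible for all priors.

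Theorem 2 identifies a borderline case of that question. For the Zipf priors $P(z)\propto r(z)^{-2}$, agreement within a factor $2^\Delta$ is exactly $\varphi$-closeness with $\varphi(i)=2^{\Delta/2}i$. This linear case lies between parts (a) and (b), and we leave it open.
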